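\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FM}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title[Matroidal Schur Algebras and the Steinberg Socle]{Exterior Algebras, Matroidal Schur Algebras and the Socle of the Steinberg Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mautner's theorem describing the standard and simple modules for the extended matroidal Schur algebra of a projective geometry in terms of modular Steinberg representations. The proof averages over a unipotent subgroup and uses just one diagonal entry of the bilinear form on a standard module. For a general matroid we deduce the Reedy decomposition directly from an action on an exterior algebra, and we obtain the semisimplicity criterion without a determinant formula.
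\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%

Fix a field $k$ and write $\ell$ for its characteristic. Braden and Mautner~\cite{BM} attached to each matroid $M$ a pair of quasi-hereditary algebras resembling the classical Schur algebra. Mautner~\cite{Mau} has since introduced an extended version $S_k(M)$, given by generators and relations. It has a standard module $\Delta_{F,k}$ and a simple module $L_{F,k}$ for every flat $F$. When $M$ is a projective geometry, he found that the weight spaces of these modules are governed by Steinberg representations.

The proofs in~\cite{Mau} rest on three substantial ingredients:
\begin{enumerate}
\item a case analysis, in terms of modular pairs, of the overlaps between the defining relations;
\item a formula for the product of two arbitrary flags, which identifies the form on a standard module with that of Brylawski--Varchenko~\cite{BV}, so that their formulas for its inverse and determinant apply;
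\item Gow's theorems~\cite{Gow} on the Jantzen filtration of the Steinberg module.
\end{enumerate}
The purpose of this note is to prove the three theorems in the introduction of~\cite{Mau} with none of these.

\medskip

Section~\ref{sec-defn} contains the definitions. In Section~\ref{sec-Steinberg} we take $M=PG(n-1,q)$, whose flats are the subspaces of $\FM_q^n$, and prove the main result, \cite[Theorem 1.1]{Mau}:

\begin{theorem}\label{thm-main}
Let $V\subseteq W$ be subspaces of $\FM_q^n$ and assume $\ell\nmid q$. The group $GL(W/V)$ acts naturally on the $W$-weight spaces of $\Delta_{V,k}$ and $L_{V,k}$, and as $k[GL(W/V)]$-modules:
\begin{enumerate}
\item $\Delta_{V,k}^W\cong \St^k(W/V)^*$, the dual of the Steinberg module;
\item $L_{V,k}^W\cong\operatorname{soc}\St^k(W/V)$, and this module is simple and self-dual.
\end{enumerate}
\end{theorem}

The idea is that the form on $\Delta^W_{V,k}$ is a map to the Steinberg module. It sends a flag to a vector fixed by the unipotent subgroup stabilizing that flag, and averaging shows that every nonzero submodule contains this vector. A trace computation then recovers the finer comparison with Gow's filtration (Theorem~\ref{thm-gow}).

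In Section~\ref{sec-basis} we let $S(M)$ act on a subspace of an exterior algebra. In Section~\ref{sec-reedy} this action supplies the facts about standard modules needed above, along with \cite[Theorems 1.2 and 7.2]{Mau}:

\begin{theorem}\label{thm-reedy}
For every matroid $M$, the algebra $S_k(M)$ has a Reedy decomposition and is quasi-hereditary. Its standard module $\Delta_{F,k}$ is the flag space of the contraction $M_F$, of graded dimension
\[\sum_{K\supseteq F}\mu^+(F,K)\,t^{\rho(K)-\rho(F)}=(-t)^{\rho(M_F)}p(M_F;-t^{-1}).\]
The algebra itself has graded dimension $\sum_F p(M_F;-t)\,p(M_F;-t^{-1})$.
\end{theorem}

Here $\rho$ is the rank function, $\mu^+$ the unsigned M\"obius function and $p$ the characteristic polynomial. Section~\ref{sec-ss}, on which nothing else depends, proves \cite[Theorem 1.3]{Mau}. We write $M^K_F$ for the minor obtained by restricting to $K$ and contracting $F$.

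\begin{theorem}\label{thm-ss}
The module $\Delta_{F,k}$ fails to be simple exactly when $\ell$ divides $|K\setminus F|$ for some flat $K\supsetneq F$ with $M^K_F$ connected. The algebra $S_k(M)$ is semisimple exactly when there is no such pair $F\subsetneq K$.
\end{theorem}

\begin{remark}
Several of our tools are borrowed, although we prove them here. Flag space comes from~\cite{SV,BV} and its basis of neat flags from~\cite{BV}. The modules of Section~\ref{sec-basis} and the two linear independence arguments of Section~\ref{sec-reedy} appear in \cite[Sections 10 and 12]{Mau}, following \cite[Section 2]{BM}. Mautner uses them to construct a faithful representation after proving the Reedy decomposition. Our point is that they prove the decomposition itself, and that the action can be checked with one anticommutation rule. Tinberg~\cite{Tin} showed that the socle of the Steinberg module is simple; see \cite[Theorem 3.1]{Geck} for its generation by a unipotent-fixed vector. Averaging over the unipotent subgroup goes back to Steinberg~\cite{Ste}. Section~\ref{sec-ss} adapts familiar arguments with matroid Laplacians~\cite{KRS} and the Aomoto complex~\cite{Yuz}. We do not revisit the comparison in~\cite{Mau} between $S(M)$ and the algebras of~\cite{BM}.
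\end{remark}

%%%%%%%%%%
\section{Extended matroidal Schur algebra}\label{sec-defn}
%%%%%%%%%%

Let $M$ be a matroid on a finite set $E$, which we take to be a set of integers. Write $K\lessdot L$ when the flat $L$ covers the flat $K$. A \textit{path} is a nonempty sequence of flats in which, of any two neighbours, one covers the other. Paths multiply by concatenation, the product being zero unless the first ends where the second begins.

\begin{definition}\cite{Mau}
The ring $S(M)$ is the path algebra over $\Z$ modulo the following relations. For flats $K\subset L$ with $\rho(L)=\rho(K)+2$,
\begin{equation}\label{FS}\tag{FS}
\sum_X (L\gtrdot X\gtrdot K)=0=\sum_X(K\lessdot X\lessdot L).
\end{equation}
For flats $K,K'$ covered by $L$,
\begin{equation}\label{UD}\tag{$\bigwedge$}
(K\lessdot L\gtrdot K')=\begin{cases}
|L\setminus K|\,(K)&\text{if }K=K',\\
-(K\gtrdot K\cap K'\lessdot K')&\text{if }K\cap K'\lessdot K,\\
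0&\text{otherwise.}\end{cases}
\end{equation}
We set $S_k(M)=S(M)\otimes k$.
\end{definition}

Reversing paths gives an anti-involution $x\mapsto x^*$. The algebra is graded, with $(L\gtrdot K)$ in degree $1$ and its reverse in degree $-1$. The \textit{$K$-weight space} of a module $Y$ is $Y^K=(K)Y$.

A \textit{flag from $F$ to $K$} is a path $C=(K_m\gtrdot\dots\gtrdot K_0)$ with \textit{bottom} $K_0=F$ and \textit{top} $K_m=K$. Its \textit{blocks} are the sets $K_i\setminus K_{i-1}$ and its \textit{labels} are $c_i=\min(K_i\setminus K_{i-1})$. It is \textit{neat} if $c_1>\dots>c_m$, or equivalently if $\min(K_i\setminus F)\notin K_{i-1}$ for all $i\geq1$.

The \textit{flag space} $\Phi_F=\bigoplus_K\Phi_F^K$ is the free abelian group on flags with bottom $F$, modulo the first relation in \eqref{FS} applied at any intermediate position. The \textit{standard module} $\Delta_F$ is $S(M)(F)$ modulo the span of the paths that visit a flat not containing $F$. Put $\Delta_{F,k}=\Delta_F\otimes k$.

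\begin{proposition}\label{prop-std}
Let $F$ be a flat.
\begin{enumerate}
\item The natural map $\Phi_F\to\Delta_F$ is an isomorphism, and the neat flags with bottom $F$ are a $\Z$-basis.
\item The rule $C^*D=\langle C,D\rangle\,(F)$ defines a symmetric bilinear form on $\Delta_F$ with orthogonal weight spaces. For a flag $C$, the number $\langle C,C\rangle$ is the product of the sizes of its blocks.
\item The radical of this form is the unique maximal submodule of $\Delta_{F,k}$.
\end{enumerate}
\end{proposition}

The quotient of $\Delta_{F,k}$ by the radical is the simple module $L_{F,k}$. We prove the proposition in Sections~\ref{sec-basis} and~\ref{sec-reedy}, which are independent of Section~\ref{sec-Steinberg}.

%%%%%%%%%%
\section{Projective geometries and Steinberg representations}\label{sec-Steinberg}
%%%%%%%%%%

Let $M=PG(n-1,q)$, so that $E$ is the set of lines in $\FM_q^n$. Fix subspaces $V\subseteq W$, with $d=\dim V$ and $m=\dim W/V$, and choose a basis of $W/V$. Let $G=GL(W/V)$, and let $B$, $U$ and $\mathfrak S_m$ be its subgroups of upper triangular, upper unitriangular and permutation matrices. The flags from $V$ to $W$ form the $G$-set $\X=G/B$, with $B$-fixed point $C_0$.

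Let $R$ be $\Z$ or a field, and give $R[\X]$ the form $(~,~)$ in which $\X$ is orthonormal. The \textit{Steinberg module} is
\[\St^R=\St^R(W/V)=RG\e\subseteq R[\X],\qquad \e=\sum_{w\in\mathfrak S_m}\sgn(w)\,wC_0.\]

\subsection{Flag space and its dual}
Abbreviate $\Delta_R=\Delta_V^W\otimes R$. A \textit{panel} is the set of all flags agreeing with a given one away from a fixed intermediate position. By Proposition~\ref{prop-std}, $\Delta_R$ is $R[\X]$ modulo the sums over panels, so $G$ acts on it. The form $\langle~,~\rangle$ is $G$-invariant, because each element of $G$ lifts to an automorphism of $\FM_q^n$ stabilizing $V$ and $W$, and hence to an automorphism of $S(M)$.

Build a neat flag downward from $W$. Given $K_i$, the flat $K_{i-1}$ can be any hyperplane of $K_i$ that contains $V$ and misses the line $\min(K_i\setminus V)$. There are $q^{i-1}$ of these. The $i$th block of any flag in $\X$ has $q^{d+i-1}$ elements. Since $|U|=q^{\binom m2}$, Proposition~\ref{prop-std} gives
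\begin{equation}\label{eq-count}
\operatorname{rank}\Delta_R=|U|,\qquad \langle C,C\rangle=q^{dm}|U|\quad(C\in\X).
\end{equation}

We identify $\Delta_R^*$ with the submodule of $R[\X]$ orthogonal to all panel sums. The next lemma is classical (compare~\cite{Ste}).

\begin{lemma}\label{lem-dual}
We have $\St^R=\Delta_R^*$, and $\{u\e\}_{u\in U}$ is a basis of this module.
\end{lemma}

\begin{proof}
A panel contains either none of the flags $wC_0$, or exactly two, which have opposite signs in $\e$. Hence $\St^R\subseteq\Delta_R^*$. If $w_0$ is the longest permutation, the Bruhat decomposition gives $(u\e,u'w_0C_0)=\sgn(w_0)\delta_{u,u'}$ for $u,u'\in U$. So the $u\e$ are a basis of a direct summand of $\Delta_R^*$, which has full rank by \eqref{eq-count}.
\end{proof}

\subsection{The socle}
By the lemma, the form $\langle~,~\rangle$ is the same thing as the $G$-map
\[\theta\colon\Delta_R\to\St^R,\qquad\theta(C)=\sum_{D\in\X}\langle C,D\rangle D.\]

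\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (1) is Lemma~\ref{lem-dual}. For (2), take $R=k$. As the weight spaces are orthogonal,
\[L_{V,k}^W=\Delta_k/\ker\theta\cong\im\theta=kG\,\theta(C_0).\]
This module carries a nondegenerate invariant form, so it is self-dual.

By Lemma~\ref{lem-dual}, the $U$-fixed vectors in $\St^k$ form a line. The vector $\theta(C_0)$ spans that line: it is $U$-fixed, and its coefficient of $C_0$ is $q^{dm}|U|\neq0$.

Let $Y$ be a nonzero submodule of $\St^k$. Since $G$ is transitive on $\X$, some $y\in Y$ has $(y,C_0)\neq0$. Then $\sum_{u\in U}uy\in Y$ is $U$-fixed, and its coefficient of $C_0$ is $|U|(y,C_0)\neq0$. Therefore $\theta(C_0)\in Y$. Thus $\im\theta$ is nonzero and lies in every nonzero submodule, so it is simple and equals the socle.
\end{proof}

\subsection{Jantzen filtrations}
Let $\ell>0$, possibly dividing $q$, and let $\nu$ be the $\ell$-adic valuation. For a lattice $N$ with a symmetric form, the $i$th term of the Jantzen filtration of $N\otimes k$ is spanned by the $x\in N$ whose pairings with $N$ lie in $\ell^i\Z$. Write $\Delta_k^i$ for the filtration given by $\langle~,~\rangle$ on $\Delta_\Z$. Write $I(i)$ for Gow's filtration, given by $(~,~)$ on $\St^\Z$. The case $V=0$ of the following refinement is \cite[Theorem 4.7]{Mau}.

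\begin{theorem}\label{thm-gow}
If $\kappa=\nu(q^{dm}|G/B|)$, then $(\Delta_k^i)^\perp=I(\kappa+1-i)$ for all $i$.
\end{theorem}

\begin{proof}
Gow's form corresponds to the composite $\pi\colon\St^\Z\subseteq\Z[\X]\to\Delta_\Z$. The module $\St^{\mathbb C}$ is semisimple with simple socle, hence simple, so $\theta\pi$ is a scalar $c$. The endomorphism of $\mathbb C[\X]$ with matrix $\langle C,D\rangle$ has image in $\St^{\mathbb C}$ and acts there as $\theta\pi$. By \eqref{eq-count} its trace is $c|U|=|\X|\,q^{dm}|U|$. Hence $c=q^{dm}|G/B|$ (compare \cite[Lemma 2]{Ste}).

We finish with elementary divisors, as in \cite[Lemma 4.6]{Mau}. Choose bases $(x_a)$ of $\Delta_\Z$ and $(y_a)$ of $\St^\Z$ with $\theta x_a=t_ay_a$. Then $\pi y_a=(c/t_a)x_a$. Since $\pi$ is symmetric, the dual bases satisfy $\pi x_a^\vee=(c/t_a)y_a^\vee$. So $\Delta_k^i$ is spanned by the $x_a$ with $\nu(t_a)\geq i$, and $I(\kappa+1-i)$ by the $x_a^\vee$ with $\nu(t_a)<i$.
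\end{proof}

%%%%%%%%%%
\section{Basis modules}\label{sec-basis}
%%%%%%%%%%

From now on $M$ is arbitrary. Let $\Lambda$ be the exterior algebra over $\Z$ on the set $E$, with the form $(~,~)$ in which the monomials are orthonormal. For $A\subseteq E$, let $\eps_A$ be left multiplication by the sum of the generators in $A$, and let $\iota_A$ be its adjoint. Then
\begin{equation}\label{eq-cliff}
\eps_A^2=0,\qquad \iota_A\eps_{A'}+\eps_{A'}\iota_A=|A\cap A'|.
\end{equation}

Fix a flat $F$. Let $T_F^K\subseteq\Lambda$ be spanned by the monomials of the bases of $M^K_F$, with $T_F^K=0$ if $F\not\subseteq K$. These subgroups are mutually orthogonal, and $T_F^F=\Z\cdot1$. Let $T_F$ be their sum and $p_K$ the orthogonal projection of $\Lambda$ onto $T_F^K$.

If $K\lessdot L$, adjoining an element $a$ to a basis of $M^K_F$ produces a basis of $M^L_F$ precisely when $a\in L\setminus K$. In other words,
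\begin{equation}\label{eq-proj}
p_L\,\eps_A\,p_K=\eps_{A\cap(L\setminus K)}\,p_K.
\end{equation}

\begin{proposition}\label{prop-action}
There is an action of $S(M)$ on $T_F$, under which $x^*$ is adjoint to $x$, given by
\[(K)\mapsto p_K,\qquad (L\gtrdot K)\mapsto\eps_{L\setminus K}\,p_K,\qquad (K\lessdot L)\mapsto p_K\,\iota_{L\setminus K}.\]
\end{proposition}

\begin{proof}
By \eqref{eq-proj} and its adjoint, this is an action of the path algebra. In \eqref{FS} the sets $X\setminus K$ partition $L\setminus K$, so the first sum acts as
\[\sum_X\eps_{L\setminus X}\,\eps_{X\setminus K}\,p_K=\sum_X\eps_{L\setminus K}\,\eps_{X\setminus K}\,p_K=\eps_{L\setminus K}^2\,p_K=0.\]
The second sum acts as the adjoint of the first.

By \eqref{eq-cliff}, the path $(K\lessdot L\gtrdot K')$ acts as
\[|L\setminus(K\cup K')|\,p_Kp_{K'}-Q,\qquad\text{where } Q=p_K\,\eps_{L\setminus K'}\,\iota_{L\setminus K}\,p_{K'}.\]
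The first term is $|L\setminus K|\,p_K$ if $K=K'$ and zero otherwise. A nonzero contribution to $Q$ deletes an element of $K'\setminus K$ from a basis of $M^{K'}_F$ and leaves a subset of $K$. What is left is a basis of $M^J_F$ for a flat $J\lessdot K'$ contained in $K$. Since $K\neq K'$, this forces $J=K\cap K'\lessdot K$. So $Q=0$ outside the middle case of \eqref{UD}. In the middle case
\[Q=(p_K\,\eps_{L\setminus K'}\,p_J)(p_J\,\iota_{L\setminus K}\,p_{K'}),\]
which is the action of $(K\gtrdot J\lessdot K')$ by \eqref{eq-proj} and its adjoint.
\end{proof}

%%%%%%%%%%
\section{Standard modules and Reedy decomposition}\label{sec-reedy}
%%%%%%%%%%

The relations give spanning sets, and the modules $T_F$ show that these are independent.

\begin{lemma}\label{lem-valley}
In $S(M)$, every path is zero or an integer multiple of some $CD^*$, where $C$ and $D$ are flags whose common bottom is the intersection of the flats on the path.
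\end{lemma}

\begin{proof}
Applying \eqref{UD} at a peak either kills the path or lowers the sum of the ranks of its entries while preserving their intersection. A path with no peak has the form $CD^*$.
\end{proof}

\begin{lemma}\label{lem-neat}
The neat flags $C$ with bottom $F$ span $\Phi_F$. The vectors $C\cdot1\in T_F$ are linearly independent over $\Z$ and over every field.
\end{lemma}

\begin{proof}
A flag that is not neat has $c_i<c_{i+1}$ for some $i$, and then $c_i=\min(K_{i+1}\setminus K_{i-1})$. Use \eqref{FS} to replace $K_i$ by the other flats between $K_{i-1}$ and $K_{i+1}$. In each resulting flag $c_1,\dots,c_{i-1}$ are unchanged and $c_i$ is larger. The labels increase lexicographically, so the process ends with neat flags.

For any flag, $C\cdot 1=\eps_{K_m\setminus K_{m-1}}\cdots\eps_{K_1\setminus K_0}(1)$ is a signed sum of distinct monomials, one for each choice of an element from every block. Among them, $c_m\wedge\dots\wedge c_1$ is the only one with the smallest sum of entries. A neat flag is determined by its set of labels, since they decrease and $K_i$ is the closure of $F\cup\{c_1,\dots,c_i\}$. So these leading monomials are distinct, and their coefficients are $\pm1$.
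\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-std}]
By Lemma~\ref{lem-valley}, $\Delta_F$ is spanned by products $CD^*$ in which $D$ has top $F$. Such a product is zero in $\Delta_F$ unless $D=(F)$, so $\Phi_F\to\Delta_F$ is onto. A path visiting a flat that does not contain $F$ kills $T_F$, so $x\mapsto x\cdot1$ is a module map $\Delta_F\to T_F$. The composite $\Phi_F\to\Delta_F\to T_F$ is injective by Lemma~\ref{lem-neat}. This proves (1), and embeds $\Delta_F$ in $T_F$ and $\Delta_{F,k}$ in $T_F\otimes k$.

Since $C^*D\cdot1=(C\cdot1,D\cdot1)\,1$, the form in (2) is the restriction of the form on $\Lambda$. In particular $\langle C,C\rangle$ counts the monomials of $C\cdot1$.

The radical is a submodule by adjointness, and it does not contain $(F)$. If $x$ is not in the radical, then for some flag $C$ the element $C^*x=\langle C,x\rangle(F)$ is nonzero and generates $\Delta_{F,k}$. This proves (3).
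\end{proof}

Let $S^+\subseteq S_k(M)$ be the subalgebra spanned by flags and let $S^-=(S^+)^*$. Apart from the idempotents $(F)$, flags raise rank and their reverses lower it. To say that $S^\pm$ form a \textit{Reedy decomposition}~\cite{DS} therefore means that these idempotents are nonzero and that multiplication is an isomorphism
\begin{equation}\label{eq-reedy}
\bigoplus_F S^+(F)\otimes(F)S^-\longrightarrow S_k(M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-reedy}]
We claim that the products $CD^*$ of neat flags $C,D$ with a common bottom are a $\Z$-basis of $S(M)$. They span by the two lemmas. Given a nontrivial linear relation among them, let $F$ be maximal among the bottoms that occur, and let the relation act on $T_F$. A term with another bottom $F'$ acts by zero, because $F\not\subseteq F'$. A term with bottom $F$ acts by
\[x\mapsto(D\cdot1,x)\;C\cdot1.\]
These operators are linearly independent by Lemma~\ref{lem-neat}, a contradiction. The claim follows. The tensors $C\otimes D^*$ of neat flags span the source of \eqref{eq-reedy} and map to a basis, so \eqref{eq-reedy} is an isomorphism.

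List the flats $F_1,F_2,\dots$ by weakly increasing rank, and let $\mathcal J_i$ be the ideal of $S_k(M)$ generated by $(F_1),\dots,(F_i)$. By Lemma~\ref{lem-valley}, it is spanned by the basis elements with bottom among $F_1,\dots,F_i$. For $A=S_k(M)/\mathcal J_{i-1}$ and $e=(F_i)$, we thus have $eAe=k$, $Ae\cong\Delta_{F_i,k}$ and $Ae\otimes eA\cong AeA$. So the $\mathcal J_i$ form a heredity chain with standard modules $\Delta_{F,k}$.

For $F\subsetneq K$, a neat flag from $F$ to $K$ amounts to a neat flag from $F$ to a flat $J\lessdot K$ that misses $\min(K\setminus F)$. Weisner's theorem \cite[Section 3.9]{Sta} states that $\mu^+(F,K)=\sum_J\mu^+(F,J)$, summed over the same flats $J$. By induction there are $\mu^+(F,K)$ neat flags from $F$ to $K$, and both dimension formulas follow.
\end{proof}

%%%%%%%%%%
\section{Non-semisimple characteristics}\label{sec-ss}
%%%%%%%%%%

We use Crapo's theorem \cite[Theorem 2]{Cra}: if $N$ is a nonempty connected matroid without loops, then $t=1$ is a simple root of $p(N;t)$.

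\begin{proof}[Proof of Theorem~\ref{thm-ss}]
Regard $\Delta=\Delta_{F,k}$ as a submodule of $T_F\otimes k$. If $A$ is a union of blocks of a flag $C$, then $\eps_A(C\cdot1)=0$.

Suppose that the radical of $\Delta$ is nonzero, and choose in it a nonzero vector $x$ of minimal weight $K$. Then $K\neq F$, and $(J\lessdot K)x=0$ for all $J$. Let $A$ be a connected component of $M^K_F$. Each block of a flag from $F$ to $K$ lies in a single component. Hence $\eps_Ax=0$, and by the adjoint of \eqref{eq-proj},
\[\iota_Ax=\sum_{F\subseteq J\lessdot K}p_J\,\iota_A\,x=\sum_{\substack{F\subseteq J\lessdot K\\K\setminus J\subseteq A}}(J\lessdot K)\,x=0.\]
Now \eqref{eq-cliff} gives $|A|x=0$. Thus $\ell$ divides $|A|$, and $F\cup A$ is a flat with $M_F^{F\cup A}$ connected.

Conversely, suppose that $M^K_F$ is connected, $K\neq F$, $\ell$ divides $|K\setminus F|$, and the radical is zero. Put $Y=\bigoplus_{F\subseteq J\subseteq K}\Delta^J$, $\delta=\eps_{K\setminus F}$ and $\partial=\iota_{K\setminus F}$. On $\Delta^J$ these operators act as $\sum_{J\lessdot L\subseteq K}(L\gtrdot J)$ and $\sum_{J'\lessdot J}(J'\lessdot J)$, so they preserve $Y$. They are adjoint and square to zero, and they anticommute by \eqref{eq-cliff}.

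Let $a=\min(K\setminus F)$. The component of $\delta$ from weights missing $a$ to weights containing $a$ is a bijection on neat flags. Hence $\delta$ has rank at least $\frac12\dim Y$, and so is exact. The form on $Y$ is nondegenerate, so $\partial$ has the same rank and is exact too.

Now $Z=\ker\delta=\im\delta$ is stable under $\partial$. The exact sequences of graded pieces
\[0\to Z_i\to Y_i\xrightarrow{\ \delta\ }Z_{i+1}\to0\]
give $H_{i+1}(Z,\partial)\cong H_{i-1}(Z,\partial)$ for all $i$. Since $Z$ is bounded, all these groups vanish. Therefore $z(t)=\sum_i\dim Z_i\,t^i$ vanishes at $-1$, and the graded dimension $(1+t^{-1})z(t)$ of $Y$ has a multiple root there. By the count of neat flags, $p(M^K_F;t)$ then has a multiple root at $1$, contrary to Crapo's theorem.

Finally, if $S_k(M)$ is semisimple, each $\Delta_{F,k}$ is simple by Proposition~\ref{prop-std}(3). Suppose instead that every $\Delta_{F,k}$ is simple. Each is generated by its one-dimensional lowest weight space, of weight $F$, so they are absolutely simple and pairwise non-isomorphic. As $\dim S_k(M)=\sum_F(\dim\Delta_{F,k})^2$, the algebra is semisimple.
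\end{proof}

\end{document}
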